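\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sch}{\mathfrak{s}_{\mathrm{ch}}}
\newcommand{\mcf}{\mathfrak{mcf}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\restrict}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title{Chains, ultrapowers, and complete separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

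\begin{document}

\begin{abstract}
We construct a completely separable maximal almost disjoint family assuming that some splitting family is the union of at most $\fa$ well-ordered chains. This weakens the assumption $\fs\le\fa$ of Mildenberger, Raghavan, and Stepr\=ans, and it holds whenever some ultrapower of $\omega$ has cofinality less than $\fs$. Relative to a supercompact cardinal, it can hold while $\fa<\fs$ and Shelah's PCF hypothesis for that case fails.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note removes the PCF hypothesis from a part of the case $\fa<\fs$ in Shelah's construction of a completely separable MAD family. A family $\A\subset[\omega]^\omega$ is \emph{almost disjoint (a.d.)} if distinct members have finite intersection, and it is \emph{MAD} if it is infinite and maximal with this property. All our ideals are on $\omega$ and contain the ideal $\Fin$ of finite sets. The sets outside an ideal $\I$ are called \emph{$\I$-positive}, and $\I(\A)$ is the ideal generated by $\A$ and $\Fin$. An a.d.\ family $\A$ is \emph{completely separable} if each $\I(\A)$-positive set contains a member of $\A$. As usual, $\fa$, $\fb$, $\fd$, and $\fs$ are the almost disjointness, bounding, dominating, and splitting numbers. Recall that $\fb$ is regular and $\omega_1\le\fb\le\fa$.

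\begin{Question}[Erd\H{o}s and Shelah \cite{ES}]\label{q:main}
Does $\mathrm{ZFC}$ prove that there is a completely separable MAD family?
\end{Question}

Work of Balcar, Do\v{c}k\'alkov\'a, and Simon \cite{BDS,BS,Si} produced such families from each of $\fs=\omega_1$, $\fb=\fd$, and $\fd\le\fa$. Shelah \cite{Sh} found a general method, which Mildenberger, Raghavan, and Stepr\=ans \cite{MRS}, building on \cite{RS}, showed to work whenever $\fs\le\fa$. See \cite{Gu} for a survey. When $\fa<\fs$, Shelah's construction needs a guessing principle. We quote it in the form given in \cite{MRS}.

\begin{Def}\label{def:P}
Let $\kappa>\lambda>\omega$ be cardinals. $P(\kappa,\lambda)$ asserts that there are countably infinite sets $u_\alpha\subset\alpha$, for $\omega\le\alpha<\kappa$, such that each bounded $X\subset\kappa$ of order type $\lambda$ has infinite intersection with $u_\alpha$ for some $\alpha<\sup X$.
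\end{Def}

If $\fa<\fs$ and $P(\fs,\fa)$ holds, then there is a completely separable MAD family. It follows that there is one whenever $\fs<\aleph_\omega$. Whether $P(\fs,\fa)$ can be dispensed with was asked in \cite{Sh} and left open in \cite{MRS}.

Our idea is to measure a splitting family by the number of well-ordered $\subset^*$-chains needed to cover it, however long these chains may be. Call the least possible number $\sch$. We prove that a completely separable MAD family exists if $\sch\le\fa$ (Theorem \ref{thm:main}). We also prove that
\[
\sch\le\min\{\fs,\mcf\},
\]
where $\mcf$ is the least cofinality of a nonprincipal ultrapower of $(\omega,<)$. So the theorem of \cite{MRS} is a special case. New sufficient conditions include each of $\mcf\le\fa$, $\mcf<\fs$, and $\mcf<\aleph_\omega$, as well as the existence of an unbounded $\le^*$-increasing sequence of cofinality other than $\fb$. None of these puts an upper bound on $\fs$. In Section \ref{sec:model} we show that $\sch\le\fa$ can hold while both $\fs\le\fa$ and $P(\fs,\fa)$ fail.

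The outline of the construction is Shelah's, as presented in \cite{MRS,RS}. The change is that an entire chain occupies a single level of the tree of nodes. This is possible because a chain of any length contributes only countably many obstacles at each step. The use of well-ordered chains for almost disjoint refinement goes back to Balcar and Vojt\'a\v{s} \cite{BV}. Splitting families that form one chain, necessarily not well-ordered, are studied for other purposes in \cite{CABCG}.

We do not answer Question \ref{q:main}. Section \ref{sec:rest} records what our results say about a model with no completely separable MAD family.

\section{$\sch\le\min\{\fs,\mcf\}$}\label{sec:chains}

A set $t$ \emph{splits} $x$ if $x\cap t$ and $x\setminus t$ are both infinite.

\begin{Def}\label{def:sch}
A \emph{chain} is a sequence $\langle t_\beta:\beta<\lambda\rangle$ of subsets of $\omega$, of any ordinal length $\lambda$, such that $t_\gamma\subset^*t_\beta$ whenever $\beta<\gamma<\lambda$. A family of chains is \emph{splitting} if each $x\in[\omega]^\omega$ is split by a term of one of the chains. The least size of a splitting family of chains is $\sch$.
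\end{Def}

Say that $g\in\omega^\omega$ is \emph{fast} if it is strictly increasing and $g(0)>0$. The iterates of such a $g$ determine a partition of $\omega$ into the intervals $I^g_k=[g^k(0),g^{k+1}(0))$. Let $\pi_g$ be the map with value $k$ on $I^g_k$. The $\pi_g$-preimages of the terms of a chain again form a chain, and if $t$ splits $\pi_g[x]$, then $\pi_g^{-1}[t]$ splits $x$.

Throughout, $\{f_j:j<\fb\}$ is a fixed unbounded family of fast functions. We write $I^j_k$ and $\pi_j$ for the intervals and the map determined by $f_j$. The following familiar fact will be used several times.
\begin{itemize}
\item[$(*)$] If $\mathcal G$ is an unbounded family of nondecreasing functions, $x\in[\omega]^\omega$, and $h\in\omega^\omega$, then some $g\in\mathcal G$ exceeds $h$ at infinitely many points of $x$.
\end{itemize}
Indeed, otherwise $m\mapsto h(\min(x\setminus m))$ would bound $\mathcal G$.

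The first lemma is an observation in the spirit of \cite{BV}.

\begin{Lemma}\label{lem:ultra}
For each nonprincipal ultrafilter $\V$ on $\omega$ there is a chain such that every member of $\V$ is split by one of its terms.
\end{Lemma}

\begin{proof}
Put $t_0=\omega$. Given $t_\beta\in\V$, choose $t_{\beta+1}\in\V$ with $t_{\beta+1}\subset t_\beta$ and $t_\beta\setminus t_{\beta+1}$ infinite. At a limit stage choose a member of $\V$ almost contained in all earlier terms, and stop if there is none. The terms are distinct, so the recursion does stop. Thus for each $x\in\V$ there is $\beta$ with $x\setminus t_\beta$ infinite. The set $x\cap t_\beta$ is in $\V$, so it is infinite too.
\end{proof}

\begin{Theorem}\label{thm:mcf}
$\sch\le\min\{\fs,\mcf\}$.
\end{Theorem}

\begin{proof}
A single set is a chain of length $1$, so $\sch\le\fs$. Now let $\U$ be a nonprincipal ultrafilter and let $\mathcal G$ be a family of $\mcf$ fast functions that is cofinal in $\omega^\omega/\U$. For $g\in\mathcal G$ and $i\in\{0,1\}$, the family
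\[
\V_{g,i}=\bigl\{y\subset\omega:\{n:\pi_g(n)+i\in y\}\in\U\bigr\}
\]
is a nonprincipal ultrafilter. Take a chain for $\V_{g,i}$ as in Lemma \ref{lem:ultra} and pull it back along $\pi_g$. This gives at most $\mcf$ chains.

Let $x\in[\omega]^\omega$. Choose $g\in\mathcal G$ so that $D=\{n:\min(x\setminus n)<g(n)\}$ is in $\U$. If $n\in D\cap I^g_k$, then $g(n)\le g^{k+2}(0)$, and hence $x$ meets $I^g_k\cup I^g_{k+1}$. So for each $n\in D$, one of $\pi_g(n)$ and $\pi_g(n)+1$ lies in $\pi_g[x]$. Therefore $\pi_g[x]\in\V_{g,i}$ for some $i$. A term of the chain for $\V_{g,i}$ splits $\pi_g[x]$, and its preimage splits $x$.
\end{proof}

Blass and Mildenberger \cite{BM} showed that at most one cardinal below $\fs$ is the cofinality of an ultrapower of $\omega$. We need the following form of their result, and include the proof.

\begin{Lemma}\label{lem:BM}
If $\mcf<\fs$, then $\mcf=\fb$.
\end{Lemma}

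\begin{proof}
A family that is cofinal in an ultrapower is unbounded, so $\fb\le\mcf$. Suppose that $\fb<\theta=\mcf<\fs$. Take an increasing cofinal $\theta$-sequence in an ultrapower of cofinality $\theta$, and choose a fast function $g_\xi$ above its $\xi$th term. Then any $\theta$ many of the $g_\xi$ form an unbounded family. Let $x\in[\omega]^\omega$ be split by none of the sets $\{n:g_\xi(n)\le f_j(n)\}$, where $\xi<\theta$ and $j<\fb$. By $(*)$, for each $\xi$ there is $j$ such that $g_\xi(n)\le f_j(n)$ for infinitely many $n\in x$, and hence for almost all $n\in x$. Since $\theta$ is regular and $\theta>\fb$, one $j$ works for $\theta$ many $\xi$. This contradicts $(*)$.
\end{proof}

Long unbounded sequences are a second source of chains.

\begin{Theorem}\label{thm:long}
If there is an unbounded $\le^*$-increasing sequence $\langle g_\alpha:\alpha<\lambda\rangle$ in $\omega^\omega$ with $\cf(\lambda)\ne\fb$, then $\sch\le\fb$.
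\end{Theorem}

\begin{proof}
Unboundedness gives $\cf(\lambda)>\fb$. Replacing $g_\alpha(n)$ by $\max\{n,g_\alpha(0),\dots,g_\alpha(n)\}$, we may assume that each $g_\alpha$ is nondecreasing. For each $j<\fb$, the sets
\[
t^j_\alpha=\{n:g_\alpha(n)\le f_j(n)\}\qquad(\alpha<\lambda)
\]
form a chain. Let $x\in[\omega]^\omega$. By $(*)$, for each $\alpha$ there is $j$ with $x\cap t^j_\alpha$ infinite. A single $j$ works for cofinally many $\alpha$, and therefore for all $\alpha$. By $(*)$ again, $x\setminus t^j_\alpha$ is infinite for some $\alpha$. This $t^j_\alpha$ splits $x$.
\end{proof}

The construction will require us to split countably many sets at once. We pass to interval partitions for this, as Kamburelis and W\c{e}glorz \cite{KW} did for ordinary splitting families.

\begin{Lemma}\label{lem:intervals}
Given $x_n\in[\omega]^\omega$ for $n\in\omega$, there are $j<\fb$ and $G\in[\omega]^\omega$ such that each $x_n$ meets $I^j_k$ for almost all $k\in G$.
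\end{Lemma}

\begin{proof}
Let $g$ be a fast function such that $[m,g(m))$ meets each of $x_0,\dots,x_m$. Choose $j$ with $f_j\not\le^*g\circ g$. Put $i_k=\min I^j_k$ and $G=\{k:g(i_k)\le i_{k+1}\}$. For $k\in G$, the interval $I^j_k$ meets $x_n$ for all $n\le i_k$. If $G$ were finite, then for all large $k$ and all $m\in I^j_k$ we would have
\[
f_j(m)<i_{k+2}<g(i_{k+1})<g(g(i_k))\le g(g(m)),
\]
contrary to the choice of $j$.
\end{proof}

\begin{Lemma}\label{lem:simultaneous}
There is a family of $\max\{\fb,\sch\}$ chains such that, whenever $x_n\in[\omega]^\omega$ for $n\in\omega$, some term of one of the chains splits every $x_n$.
\end{Lemma}

\begin{proof}
Take a splitting family of $\sch$ chains, and pull each of them back along each $\pi_j$. Given the $x_n$, let $j$ and $G$ be as in Lemma \ref{lem:intervals}. Some term $t$ of an original chain splits $G$, and then $\pi_j^{-1}[t]$ splits every $x_n$.
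\end{proof}

\section{Constructing a completely separable MAD family from $\sch\le\fa$}\label{sec:main}

In this section we append the empty set to each chain, so that chains have the form $T=\langle t_\beta:\beta\le\lambda\rangle$ with $t_\lambda=\emptyset$.

\begin{Def}\label{def:position}
Let $\I$ be an ideal and let $x$ be $\I$-positive. An ordinal $\beta\le\lambda$ is an \emph{$\I$-position} of $x$ in $T$ if $x\cap t_\beta\in\I$ and $x\setminus t_\gamma\in\I$ for all $\gamma<\beta$. We say that $T$ \emph{$\I$-splits} $x$ if there is $\gamma$ such that $x\cap t_\gamma$ and $x\setminus t_\gamma$ are both $\I$-positive.
\end{Def}

\begin{Lemma}\label{lem:position}
Let $T$ be a chain, $\I$ an ideal, and $x$ an $\I$-positive set.
\begin{enumerate}
\item $x$ has at most one $\I$-position in $T$. If it has one, then every $\I$-positive $y\subset^*x$ has the same one.
\item $x$ has an $\I$-position in $T$ if and only if $T$ does not $\I$-split $x$.
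\item Some $\I$-positive subset of $x$ has an $\I$-position in $T$. If $T$ $\I$-splits $x$, then $x$ has two $\I$-positive subsets with different $\I$-positions in $T$.
\item Infinite sets with different $\Fin$-positions in $T$ are almost disjoint.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $\beta<\beta'$ were both positions, then both $x\cap t_\beta$ and $x\setminus t_\beta$ would be in $\I$. The second assertion is immediate.

(2) If $\beta$ is the position, then $x\setminus t_\gamma\in\I$ for $\gamma<\beta$ and $x\cap t_\gamma\in\I$ for $\gamma\ge\beta$. Conversely, if $T$ does not $\I$-split $x$, then the least $\beta$ with $x\cap t_\beta\in\I$ is a position of $x$.

(3) Let $\beta$ be least such that $x\setminus t_\beta$ is $\I$-positive. Then $x\setminus t_\beta$ has position $\beta$. If $x\cap t_\gamma$ and $x\setminus t_\gamma$ are both positive, apply this to each of them. The subset of $x\cap t_\gamma$ so obtained has position greater than $\gamma$, and the subset of $x\setminus t_\gamma$ has position at most $\gamma$.

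(4) If the positions are $\beta<\beta'$, then the first set is almost disjoint from $t_\beta$ and the second is almost contained in $t_\beta$.
\end{proof}

\begin{Lemma}\label{lem:cof}
$\sch$ is infinite and has uncountable cofinality.
\end{Lemma}

\begin{proof}
Repeated use of Lemma \ref{lem:position}(2) and (3) with $\I=\Fin$ shows that no finite family of chains is splitting. Next, given fewer than $\sch$ chains and $x\in[\omega]^\omega$, some infinite subset of $x$ is split by none of their terms. For otherwise the traces of the chains on $x$, copied to $\omega$ by a bijection, would form a splitting family. Suppose now that a splitting family of chains is the union of subfamilies $\mathcal C_n$, $n\in\omega$, each of size less than $\sch$. Choose infinite sets $x_0\supset x_1\supset\dotsb$ so that no term of a chain in $\mathcal C_n$ splits $x_n$. An infinite pseudo-intersection of the $x_n$ is split by no term at all, a contradiction.
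\end{proof}

For the rest of the section put $\kappa=\max\{\fb,\sch\}$, and let $T^\xi=\langle t^\xi_\beta:\beta\le\lambda_\xi\rangle$, for $\xi<\kappa$, list the chains given by Lemma \ref{lem:simultaneous}. By Lemma \ref{lem:cof}, $\cf(\kappa)>\omega$. Note that $\sch\le\fa$ if and only if $\kappa\le\fa$.

For an a.d.\ family $\A$ and $x\subset\omega$, write $\A(x)=\{a\in\A:|a\cap x|=\omega\}$. Then $x\in\I(\A)$ if and only if $\A(x)$ is finite and $x\subset^*\bigcup\A(x)$. The first part of the next lemma is proved like Lemma 7 of \cite{RS}, and the second is well known.

\begin{Lemma}\label{lem:positive}
Let $\A$ be an a.d.\ family and let $\I=\I(\A)$.
\begin{enumerate}
\item Each $\I$-positive set is $\I$-split by some $T^\xi$.
\item If $b_0\supset b_1\supset\dotsb$ are $\I$-positive, then there is an $\I$-positive $e\subset b_0$ with $e\subset^*b_n$ for all $n$.
\end{enumerate}
\end{Lemma}

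\begin{proof}
(1) Let $b$ be positive. If $\A(b)$ is finite, then $b\setminus\bigcup\A(b)$ is infinite and all its infinite subsets are positive, so any term that splits it will do. Otherwise choose distinct $a_n\in\A(b)$ and a term $t$ that splits every $a_n\cap b$. Both $\A(b\cap t)$ and $\A(b\setminus t)$ are infinite, so $b\cap t$ and $b\setminus t$ are positive.

(2) Given $a_0,\dots,a_{k-1}\in\A$, choose an infinite $e_k\subset b_k\setminus\bigcup_{i<k}a_i$ that is almost contained in every $b_n$. If $e_k$ is positive, we are done. Otherwise pick $a_k\in\A(e_k)$ and continue. If this never stops, put $e=\bigcup_ke_k$. The $a_k$ are distinct members of $\A(e)$, so $e$ is positive. Also $e\setminus b_n\subset\bigcup_{k<n}(e_k\setminus b_n)$, which is finite.
\end{proof}

\begin{Def}\label{def:node}
A \emph{node} is a sequence of ordinals of length less than $\kappa$. A set $x\in[\omega]^\omega$ \emph{follows} the node $\sigma$ if, for every $\xi\in\dom(\sigma)$, the set $x$ has $\Fin$-position $\sigma(\xi)$ in $T^\xi$.
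\end{Def}

If $x$ follows $\sigma$, then so do all infinite subsets of $x$. By Lemma \ref{lem:position}(4), sets that follow incomparable nodes are almost disjoint.

\begin{Lemma}[Main Lemma]\label{lem:main}
Assume $\kappa\le\fa$. Let $\A$ be an a.d.\ family of size less than $\fc$, and let $\sigma_a$, for $a\in\A$, be distinct nodes such that $a$ follows $\sigma_a$. For every $\I(\A)$-positive set $b$ there are $y\in[b]^\omega$ and a node $\tau$ such that
\begin{enumerate}
\item $y$ is almost disjoint from every member of $\A$;
\item $y$ follows $\tau$, and $\tau\ne\sigma_a$ for all $a\in\A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\I=\I(\A)$. For a positive set $x$, let $\alpha(x)$ be the least $\xi$ such that $T^\xi$ $\I$-splits $x$; it exists by Lemma \ref{lem:positive}(1). By Lemma \ref{lem:position}(2), $x$ has an $\I$-position in $T^\xi$ for each $\xi<\alpha(x)$. Let $\tau(x)$ be the node of length $\alpha(x)$ that lists these positions.

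Define positive sets $b_s$ for $s\in2^{<\omega}$. Put $b_\emptyset=b$. Given $b_s$, use Lemma \ref{lem:position}(3) to choose positive subsets $b_{s^\frown0}$ and $b_{s^\frown1}$ of $b_s$ with different $\I$-positions in $T^{\alpha(b_s)}$. By Lemma \ref{lem:position}(1) and (2), the nodes $\tau(b_{s^\frown0})$ and $\tau(b_{s^\frown1})$ properly extend $\tau(b_s)$, and they differ at $\alpha(b_s)$.

For $r\in2^\omega$ let $\tau_r=\bigcup_n\tau(b_{r\restrict n})$. Since $\cf(\kappa)>\omega$, this is a node. The $\tau_r$ are pairwise incomparable, so each $\sigma_a$ extends at most one of them. As $|\A|<\fc$, we can fix $r$ such that $\tau_r\not\subset\sigma_a$ for all $a\in\A$. Put $\tau=\tau_r$ and $\delta=\dom(\tau)$. Then $\omega\le\delta<\kappa$. By Lemma \ref{lem:positive}(2), choose a positive $e\subset b$ that is almost contained in every $b_{r\restrict n}$. For each $\xi<\delta$, the set $e$ has $\I$-position $\tau(\xi)$ in $T^\xi$. In other words, all the sets
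\begin{equation}\label{eq:small}
e\cap t^\xi_{\tau(\xi)}\qquad\text{and}\qquad e\setminus t^\xi_\gamma\quad(\gamma<\tau(\xi))
\end{equation}
belong to $\I$. Define
\[
\mathcal F_\xi=\A\bigl(e\cap t^\xi_{\tau(\xi)}\bigr)\cup\bigcup_{\gamma<\tau(\xi)}\A\bigl(e\setminus t^\xi_\gamma\bigr).
\]

The key point is that $\mathcal F_\xi$ is countable, regardless of the size of $\tau(\xi)$. Each $\A(e\setminus t^\xi_\gamma)$ with $\gamma<\tau(\xi)$ is finite. Because $T^\xi$ is a chain, these finite sets increase with $\gamma$. So there is at most one of them of each size, and their union is countable.

Let $\mathcal G=\{a\in\A:\sigma_a\subset\tau\}$ and $\mathcal F=\mathcal G\cup\bigcup_{\xi<\delta}\mathcal F_\xi$. The nodes $\sigma_a$ are distinct, so $|\mathcal G|\le|\delta|$. Hence $|\mathcal F|\le|\delta|<\fa$. There is therefore $y\in[e]^\omega$ that is almost disjoint from every member of $\mathcal F$. Indeed, if $\mathcal F(e)$ is finite, we can take $y=e\setminus\bigcup\mathcal F(e)$, which is infinite because $e$ is positive. If $\mathcal F(e)$ is infinite, then $\{a\cap e:a\in\mathcal F(e)\}$ is an infinite a.d.\ family on $e$ of size less than $\fa$, so it is not maximal.

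For each $\xi<\delta$, every set in \eqref{eq:small} is almost covered by finitely many members of $\mathcal F_\xi$, and so has finite intersection with $y$. As $y\subset e$, this says that $y$ follows $\tau$. Thus (2) holds. For (1), let $a\in\A$. If $a\in\mathcal G$, then $a\cap y$ is finite by the choice of $y$. If $a\notin\mathcal G$, then $\sigma_a$ and $\tau$ are incomparable, and again $a\cap y$ is finite.
\end{proof}

Recall that an ideal is \emph{tall} if every infinite set has an infinite subset in the ideal.

\begin{Theorem}\label{thm:main}
If $\sch\le\fa$, then there is a completely separable MAD family. Moreover, every proper tall ideal contains one.
\end{Theorem}

\begin{proof}
Let $\J$ be a proper tall ideal, for instance a maximal ideal, and list $[\omega]^\omega$ as $\langle b_\alpha:\alpha<\fc\rangle$. We build an a.d.\ family $\A\subset\J$ in $\fc$ stages, together with distinct nodes followed by its members. At most one set is added at each stage. Let $\A_\alpha$ consist of the sets added before stage $\alpha$. If $b_\alpha\in\I(\A_\alpha)$, do nothing. Otherwise apply Lemma \ref{lem:main} to $\A_\alpha$ and $b_\alpha$ to obtain $y$ and $\tau$. Add an infinite subset $a$ of $y$ that lies in $\J$, and put $\sigma_a=\tau$.

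If $b_\alpha$ is $\I(\A)$-positive, then it was $\I(\A_\alpha)$-positive, so it contains a member of $\A$. Thus $\A$ is completely separable, and every infinite set has infinite intersection with a member of $\A$. Finally, $\A$ is infinite, because finitely many members of $\J$ cannot almost cover $\omega$.
\end{proof}

In particular, if $\sch\le\fa$, then the positive sets of any tall ideal have an almost disjoint refinement. This is the refinement problem discussed in \cite{BS,Si}.

\begin{Cor}\label{cor:main}
Each of the following implies that there is a completely separable MAD family.
\begin{enumerate}
\item $\min\{\fs,\mcf\}\le\fa$.
\item $\mcf<\fs$.
\item $\mcf<\aleph_\omega$.
\item There is an unbounded $\le^*$-increasing sequence in $\omega^\omega$ whose length has cofinality other than $\fb$.
\end{enumerate}
\end{Cor}

\begin{proof}
We have $\sch\le\fa$ in case (1) by Theorem \ref{thm:mcf}, in case (2) by Theorem \ref{thm:mcf} and Lemma \ref{lem:BM}, and in case (4) by Theorem \ref{thm:long}. In case (3), either (2) holds or $\fs<\aleph_\omega$, and in the latter event the results of \cite{Sh,MRS} apply.
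\end{proof}

\section{A model in which $P(\fs,\fa)$ fails}\label{sec:model}

We now check that Theorem \ref{thm:main} applies in a situation where the earlier hypotheses fail. Two published results are needed.

The first is due to Hajnal, Juh\'asz, and Shelah \cite{HJS}. If a supercompact cardinal is consistent, then so is GCH together with the following statement.
\begin{itemize}
\item[(H)] There are a stationary $S\subset\{\delta<\aleph_{\omega+1}:\cf(\delta)=\omega_1\}$ and sets $X_\delta$ for $\delta\in S$, with pairwise finite intersections, such that $X_\delta$ is a cofinal subset of $\delta$ of order type $\omega_1$.
\end{itemize}

The second is the matrix iteration of Brendle and Fischer \cite{BF}. Assume GCH and let $\lambda>\omega_1$ be regular. There is a ccc extension $W$ in which $\fb=\fa=\omega_1$ and $\fs=\lambda$. It comes with an increasing sequence $\langle W_\alpha:\alpha<\omega_1\rangle$ of intermediate extensions, namely the last column of the matrix, and an a.d.\ family $\{A_\alpha:\alpha<\omega_1\}$ such that
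\begin{itemize}
\item[(B1)] every real of $W$ lies in some $W_\alpha$;
\item[(B2)] $\langle A_\beta:\beta<\alpha\rangle\in W_\alpha$;
\item[(B3)] $A_\alpha$ has infinite intersection with every subset of $\omega$ in $W_\alpha$ that is not in $\I(\{A_\beta:\beta<\alpha\})$.
\end{itemize}

The next lemma uses the argument by which ultrapowers of small cofinality are obtained from Cohen reals; see \cite{Ca}. It shows, without large cardinals, that $\sch\le\fa$ is strictly weaker than $\fs\le\fa$.

\begin{Lemma}\label{lem:BF}
In $W$, $\mcf=\omega_1$.
\end{Lemma}

\begin{proof}
For $\omega\le\alpha<\omega_1$ let $c_\alpha(n)$ be the least $m$ such that $A_\alpha\cap(A_0\cup\dots\cup A_n)\subset m$. This is a nondecreasing function in $W_{\alpha+1}$. No $g\in W_\alpha$ bounds it. Otherwise, after a finite change we would have $c_\alpha\le g$ everywhere. Then $\bigcup_n(A_n\setminus g(n))$ would be a set in $W_\alpha$ that is disjoint from $A_\alpha$ and almost contains every $A_n$, contradicting (B3). As in the proof of $(*)$, it follows that for all $g\in\omega^\omega\cap W_\alpha$ the set
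\[
D(\alpha,g)=\{n:g(n)\le c_\alpha(n)\}
\]
has infinite intersection with every infinite $x\subset\omega$ in $W_\alpha$.

Now $D(\alpha,g)\in W_{\alpha+1}$, and $D(\alpha,g)\cap D(\alpha,h)=D(\alpha,\max\{g,h\})$. By induction on the largest index $\alpha$ involved, any finitely many of these sets have infinite intersection. Let $\U$ be a nonprincipal ultrafilter containing all of them. By (B1), the $c_\alpha$ are cofinal in $\omega^\omega/\U$.
\end{proof}

\begin{Theorem}\label{thm:model}
If a supercompact cardinal is consistent, then it is consistent that $\sch=\mcf=\fa=\omega_1$, $\fs=\aleph_{\omega+1}$, and $P(\fs,\fa)$ fails.
\end{Theorem}

\begin{proof}
Let $V$ satisfy GCH and (H), and form $W$ with $\lambda=\aleph_{\omega+1}$. The values of the cardinals follow from Lemma \ref{lem:BF}, Theorem \ref{thm:mcf}, and Lemma \ref{lem:cof}.

We refute a weakening of $P(\lambda,\omega_1)$ that allows many guesses at each level and asks for guessing only on a club. Suppose that in $W$ there are a club $E\subset\lambda$ and families $\mathcal P_\alpha$, for $\alpha<\lambda$, each consisting of fewer than $\lambda$ countable subsets of $\lambda$, with the following property: for each $\delta\in S\cap E$ there are $\alpha<\delta$ and $u\in\mathcal P_\alpha$ with $u\cap X_\delta$ infinite. Since the forcing is ccc, $S$ is stationary in $W$. By Fodor's lemma one $\alpha$ works for $\lambda$ many $\delta$, and then one $u\in\mathcal P_\alpha$ works for $\lambda$ many $\delta$. By the ccc again, $u$ is contained in a set $v\in V$ that is countable in $V$. So in $V$ there are $\lambda$ many $\delta\in S$ with $v\cap X_\delta$ infinite. These subsets of $v$ have pairwise finite intersections, so they are distinct. This contradicts CH in $V$.
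\end{proof}

\section{The remaining case}\label{sec:rest}

Suppose that there is no completely separable MAD family. By Theorems \ref{thm:mcf} and \ref{thm:main} and Corollary \ref{cor:main},
\[
\fb\le\fa<\sch\le\fs\le\mcf,
\]
and every unbounded $\le^*$-increasing sequence has cofinality $\fb$. By \cite{Sh}, $P(\fs,\fa)$ fails. If $\fs$ is regular, the next theorem adds a failure of compactness at $\fs$. When $\fb^+<\fs$, its conclusion provides a narrow $\fs$-system with no cofinal branch, in the sense of \cite{LH}.

\begin{Theorem}\label{thm:trees}
Suppose that $\fs$ is regular and $\fb<\sch$. Then the usual order on $\fs$ is the union of $\fb$ tree orders, none of which has a linearly ordered subset of size $\fs$.
\end{Theorem}

\begin{proof}
We have $\fb<\fs$. By \cite{KW}, there is a family $\{x_\xi:\xi<\fs\}$ such that, for every partition of $\omega$ into finite sets, some $x_\xi$ contains infinitely many of the pieces and is disjoint from infinitely many. For $z\subset\omega$ and $j<\fb$, let $z^{(j)}$ be the union of those intervals $I^j_k$ that meet $z$. For $\beta<\fs$, recursively choose $z_\beta\in[\omega]^\omega$ that is split by no $x_\alpha$ and no $z_\alpha^{(j)}$ with $\alpha<\beta$ and $j<\fb$.

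For $\alpha<\beta$ write $\alpha<_j\beta$ if $z_\beta^{(j)}\subset^*z_\alpha^{(j)}$. This relation is transitive. By the choice of $z_\beta$, it holds exactly when infinitely many $I^j_k$ meet both $z_\alpha$ and $z_\beta$. It follows that any two $<_j$-predecessors of an ordinal are $<_j$-comparable, so $<_j$ is a tree order. By Lemma \ref{lem:intervals}, whenever $\alpha<\beta$ there is $j$ with $\alpha<_j\beta$.

Suppose that some $H\in[\fs]^{\fs}$ is linearly ordered by $<_j$, and put $t_\alpha=z_\alpha^{(j)}$. For each $l<\fb$, the sequence $\langle t_\alpha^{(l)}:\alpha\in H\rangle$ is a chain. We show that these $\fb$ chains form a splitting family, contradicting $\fb<\sch$.

Let $x\in[\omega]^\omega$. By Lemma \ref{lem:intervals}, for each $\alpha\in H$ there is $l$ with $x\cap t_\alpha^{(l)}$ infinite. Since $\fs$ is regular and $\fs>\fb$, one $l$ works for cofinally many $\alpha\in H$, and hence for all. If no $t_\alpha^{(l)}$ splits $x$, then $x\subset^*t_\alpha^{(l)}$ for all $\alpha\in H$. For $n\in x$, let $K_n$ be the union of those $I^j_k$ that meet $I^l_{\pi_l(n)}$. The $K_n$ are finite intervals whose minima tend to infinity, and each $z_\alpha$ with $\alpha\in H$ meets almost all of them. Choose a partition of $\omega$ into finite intervals, each containing some $K_n$, and take $x_\xi$ for this partition. Then $x_\xi$ splits $z_\alpha$ for every $\alpha\in H$. This is impossible for $\alpha>\xi$.
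\end{proof}

We have been unable to exclude this configuration. A positive answer to the following would settle Question \ref{q:main}.

\begin{Question}
Is $\sch\le\fa$ provable in $\mathrm{ZFC}$?
\end{Question}

\begin{thebibliography}{99}

\bibitem{BDS} B. Balcar, J. Do\v{c}k\'alkov\'a, and P. Simon, \emph{Almost disjoint families of countable sets}, Finite and infinite sets (Eger, 1981), Colloq. Math. Soc. J\'anos Bolyai 37, North-Holland, 1984, 59--88.

\bibitem{BS} B. Balcar and P. Simon, \emph{Disjoint refinement}, Handbook of Boolean algebras, Vol.~2, North-Holland, 1989, 333--388.

\bibitem{BV} B. Balcar and P. Vojt\'a\v{s}, \emph{Almost disjoint refinement of families of subsets of $N$}, Proc. Amer. Math. Soc. \textbf{79} (1980), 465--470.

\bibitem{BM} A. Blass and H. Mildenberger, \emph{On the cofinality of ultrapowers}, J. Symbolic Logic \textbf{64} (1999), 727--736.

\bibitem{BF} J. Brendle and V. Fischer, \emph{Mad families, splitting families and large continuum}, J. Symbolic Logic \textbf{76} (2011), 198--208.

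\bibitem{CABCG} F. Cabello S\'anchez, A. Avil\'es, P. Borodulin-Nadzieja, D. Chodounsk\'y, and O. Guzm\'an, \emph{Splitting chains, tunnels and twisted sums}, arXiv:1907.09743.

\bibitem{Ca} M. Canjar, \emph{Countable ultraproducts without CH}, Ann. Pure Appl. Logic \textbf{37} (1988), 1--79.

\bibitem{ES} P. Erd\H{o}s and S. Shelah, \emph{Separability properties of almost-disjoint families of sets}, Israel J. Math. \textbf{12} (1972), 207--214.

\bibitem{Gu} O. Guzm\'an, \emph{On completely separable MAD families}, RIMS K\^oky\^uroku \textbf{2198} (2021), 7--28.

\bibitem{HJS} A. Hajnal, I. Juh\'asz, and S. Shelah, \emph{Splitting strongly almost disjoint families}, Trans. Amer. Math. Soc. \textbf{295} (1986), 369--387.

\bibitem{KW} A. Kamburelis and B. W\c{e}glorz, \emph{Splittings}, Arch. Math. Logic \textbf{35} (1996), 263--277.

\bibitem{LH} C. Lambie-Hanson, \emph{Squares and narrow systems}, J. Symbolic Logic \textbf{82} (2017), 834--859.

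\bibitem{MRS} H. Mildenberger, D. Raghavan, and J. Stepr\=ans, \emph{Splitting families and complete separability}, Canad. Math. Bull. \textbf{57} (2014), 119--124.

\bibitem{RS} D. Raghavan and J. Stepr\=ans, \emph{On weakly tight families}, Canad. J. Math. \textbf{64} (2012), 1378--1394.

\bibitem{Sh} S. Shelah, \emph{MAD saturated families and SANE player}, Canad. J. Math. \textbf{63} (2011), 1416--1435.

\bibitem{Si} P. Simon, \emph{A note on almost disjoint refinement}, Acta Univ. Carolin. Math. Phys. \textbf{37} (1996), no.~2, 89--99.

\end{thebibliography}

\end{document}
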